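\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate, a4wide, xcolor, tikz, hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FQSym}{\mathsf{FQSym}}
\newcommand{\Camb}{\mathsf{Camb}}
\newcommand{\BaxCamb}{\mathsf{BaxCamb}}
\newcommand{\SchrCamb}{\mathsf{SchrCamb}}
\newcommand{\OrdPart}{\mathsf{OrdPart}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\down}[1]{\underline{#1}}
\newcommand{\mirror}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\std}{std}
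\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\para}[1]{\medskip\noindent\framebox{\textsc{#1}}\ }

\title{Cambrian Hopf algebras via blocking vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Chatel and V.~Pilaud proved that the sums of the linear extensions of Cambrian trees span a Hopf subalgebra of the algebra of signed permutations. We give a short and self-contained proof of this theorem. To each letter of a signed permutation we attach the smallest larger letter which blocks it. The fibers of the resulting vector are the sets of linear extensions of Cambrian trees, and stability under product and coproduct is read on two explicit formulas for this vector. The same argument yields the Baxter-Cambrian, Cambrian tuple and Schr\"oder-Cambrian Hopf algebras.
\end{abstract}

\maketitle

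\section*{Introduction}

The Hopf algebra of J.-L.~Loday and M.~Ronco~\cite{LR} sits inside that of C.~Malvenuto and C.~Reutenauer~\cite{MR}: a binary tree is sent to the sum of its linear extensions~\cite{HNT}. Cambrian trees~\cite{IO,LP} are signed analogues of binary trees, and model the type~$A$ Cambrian lattices of N.~Reading~\cite{Rea}. The central result of G.~Chatel and V.~Pilaud in~\cite{CP} is that the sums of their linear extensions span a Hopf subalgebra~$\Camb$ of the algebra~$\FQSym_\pm$ of signed permutations.

The proof in~\cite{CP} goes through three descriptions of the same sets of permutations:
\begin{enumerate}[$\star$]
\item the fibers of an insertion algorithm, whose bijectivity is imported from~\cite{LP};
\item the sets of linear extensions of Cambrian trees;
\item the classes of the congruence generated by two rewriting rules.
\end{enumerate}
Once these are identified, the rewriting rules are checked against the shuffle and the convolution, case by case. V.~Pilaud and V.~Pons follow the same plan for permutrees~\cite{PP}, and V.~Pilaud obtains a wider generalization from the theory of lattice congruences of the weak order~\cite{Pil}. The final check is an instance of a general principle, due to F.~Hivert, J.-C.~Novelli, J.-Y.~Thibon and J.~Nzeutchap~\cite{HNT,HN} and developed by J.-B.~Priez~\cite{Pri}: an equivalence on words gives a Hopf algebra when it is compatible with standardization, concatenation and restriction to intervals. This principle does not identify the classes, which is where most of the work lies.

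In this paper, we replace the insertion bijection and the rewriting rules by one explicit statistic. For a letter~$u$ of a signed permutation~$\tau$, set
\[
r_\tau(u) = \min \{\, b > u \mid b \text{ is negative and appears after } u, \text{ or is positive and appears before } u \,\}.
\]
Looking at paths in a Cambrian tree shows that its linear extensions form a fiber of~$\tau \mapsto r_\tau$ (Proposition~\ref{prop:fibers}). The compatibilities required by the principle above are then visible on the definition of~$r_\tau$ (Lemma~\ref{lem:formulas}), with no chain of rewritings to follow. The only result that we use without proof is that the ambient algebra is a Hopf algebra.

The vector~$r_\tau$ has classical ancestors. When all signs are negative, it is, up to conventions, the bracket vector of S.~Huang and D.~Tamari~\cite{HT}. It is also the parent-distance representation of Cartesian trees of S.~G.~Park, A.~Amir, G.~Landau and K.~Park~\cite{PALP}, who use its behavior under restriction for pattern matching. For arbitrary signs, it lists one vertex of each triangle in N.~Reading's triangulation (Remark~\ref{rem:triangulations}); compare with the bracket vectors of triangulations of H.~Thomas~\cite{Tho}. D.~Tamayo Jim\'enez~\cite{Tam} extended bracket vectors to permutrees in two other ways, in order to study their lattices and polytopes. Our contribution is the direct proof of Proposition~\ref{prop:fibers} and its use to construct the Hopf algebra.

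Sections~\ref{sec:trees} and~\ref{sec:algebra} contain the entire proof. Section~\ref{sec:extensions} applies the same method to the three other Hopf subalgebras constructed in the arXiv version of~\cite{CP}.

\section{Cambrian trees}
\label{sec:trees}

In this section, we show that the sets of linear extensions of Cambrian trees are the fibers of the blocking vector. A \defn{signed word} is a word whose letters are distinct integers, each carrying a sign. We overline positive letters and underline negative ones. A \defn{signed permutation} is a signed word whose set of letters is~$[n] = \{1, \dots, n\}$ for some~$n \ge 0$.

\subsection{Cambrian trees and linear extensions}

We recall the definition of~\cite{CP}, naming each vertex by its label. An arc is allowed to \defn{dangle}, that is, to lead to an empty subtree.

\begin{definition}
A \defn{Cambrian tree} is a directed tree~$\T$ on~$[n]$, with signed vertices, where each vertex~$b$ has three arcs, called its \defn{left arc}, its \defn{right arc} and its \defn{stem}, such that
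\begin{enumerate}[(i)]
\item if~$b$ is negative, its left and right arcs are incoming and its stem is outgoing, while the opposite holds if~$b$ is positive;
\item the vertices of the \defn{left subtree} of~$b$ (the whole component attached to~$b$ by its left arc) are smaller than~$b$, and those of its \defn{right subtree} are larger than~$b$.
\end{enumerate}
We denote by~$\LL(\T)$ the set of \defn{linear extensions} of~$\T$: the permutations of~$[n]$, signed as in~$\T$, in which $u$ appears before~$v$ for each arc~$u \to v$.
\end{definition}

The set~$\LL(\T)$ is non-empty since~$\T$ is acyclic. It determines~$\T$, since a directed tree is the Hasse diagram of the intersection of its linear extensions. For~$n = 0$, we have the empty tree and the empty permutation.

\begin{lemma}
\label{lem:existence}
Every signed permutation is a linear extension of some Cambrian tree.
\end{lemma}

\begin{proof}
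Let~$\tau$ be a signed permutation of~$[n]$, with~$n \ge 2$ as the other cases are trivial. Reversing simultaneously~$\tau$, all arcs and all signs if necessary, we can assume that~$n$ appears after~$n-1$. By induction, $\tau$ with~$n$ deleted is a linear extension of a Cambrian tree. Walk in this tree from~$n-1$, leaving each vertex by its unique outgoing arc which is not its left arc. Stop on the first arc that dangles or points to a vertex appearing after~$n$ in~$\tau$. Subdivide this arc by a new vertex~$n$, and give~$n$ a dangling right arc.

Then~$\tau$ is a linear extension of the new tree, and condition~(ii) holds at its largest vertex~$n$. It remains to see that~$n$ is not in the left subtree of a vertex~$b$. If the walk visits~$b$, this holds by construction. Otherwise, $n$ is in the same subtree of~$b$ as~$n-1$, and~$n-1 > b$.
\end{proof}

\subsection{Blocking vectors}

We now introduce the statistic on which the paper relies.

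\begin{definition}
Let~$u < b$ be two letters of a signed word~$\tau$. We say that~$b$ \defn{blocks}~$u$ if~$b$ is negative and appears after~$u$, or if~$b$ is positive and appears before~$u$. The \defn{blocking vector}~$r_\tau$ sends each letter~$u$ to the smallest letter that blocks~$u$, and to~$\infty$ if there is none.
\end{definition}

We regard the letters and their signs as part of the data of~$r_\tau$, so that~$r_\sigma = r_\tau$ implies that~$\sigma$ and~$\tau$ have the same signed letters. A letter~$v$ with~$u < v \le r_\tau(u)$ blocks~$u$ if and only if~$v = r_\tau(u)$. Hence
\begin{equation}
\label{eq:order}\tag{$\star$}
\text{if $u < v \le r_\tau(u)$, then $r_\tau$ determines which of $u$ and $v$ appears first in $\tau$.}
\end{equation}

\begin{example}
\label{exm:running}
The blocking vector of~$\tau = \down{2}\,\up{7}\,\down{5}\,\down{1}\,\up{3}\,\down{4}\,\up{6}$ is~$(4,4,4,7,7,7,\infty)$. To see it, draw each letter at the point (value, position), with a wall below it if it is negative and above it if it is positive, as in~\cite{CP}. Then~$r_\tau(u)$ is the first wall met when moving right from~$u$. See Figure~\ref{fig:example}.
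\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55, vtx/.style={circle, draw, fill=white, inner sep=1.2pt, font=\scriptsize}]
\begin{scope}
  \foreach \x/\y in {1/4, 2/1, 4/6, 5/3} {\draw[red, thick] (\x,\y) -- (\x,0.2);}
  \foreach \x/\y in {3/5, 6/7, 7/2} {\draw[red, thick] (\x,\y) -- (\x,7.8);}
  \foreach \x/\y/\z in {1/4/4, 2/1/4, 3/5/4, 4/6/7, 5/3/7, 6/7/7, 7/2/8.3} {\draw[darkblue, ->] (\x,\y) -- (\z,\y);}
  \foreach \x/\y in {1/4, 2/1, 3/5, 4/6, 5/3, 6/7, 7/2} {\node[vtx] at (\x,\y) {\x};}
\end{scope}
\begin{scope}[xshift=11cm]
  \foreach \x/\y in {1/4, 2/1, 4/6, 5/3} {\draw[red, thick] (\x,\y) -- (\x,0.2);}
  \foreach \x/\y in {3/5, 6/7, 7/2} {\draw[red, thick] (\x,\y) -- (\x,7.8);}
  \foreach \x/\y in {1/4, 2/1, 3/5, 4/6, 5/3, 6/7, 7/2} {\node[vtx] (v\x) at (\x,\y) {\x};}
  \foreach \s/\t in {2/1, 1/3, 3/4, 7/5, 5/4, 4/6} {\draw[thick, ->] (v\s) -- (v\t);}
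\end{scope}
\end{tikzpicture}
\caption{The blocking vector of the permutation of Example~\ref{exm:running} (left) and its Cambrian tree, with dangling arcs omitted (right).}
\label{fig:example}
\end{figure}

\begin{proposition}
\label{prop:fibers}
The fibers of the map~$\tau \mapsto r_\tau$ on signed permutations are precisely the sets~$\LL(\T)$, for all Cambrian trees~$\T$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:existence}, it suffices to show that each~$\LL(\T)$ is a fiber. Let~$\rho(u)$ be the smallest vertex of~$\T$ whose left subtree contains~$u$, or~$\infty$ if there is none. Note that~$\rho(u) > u$.

We first show that~$r_\tau = \rho$ for any~$\tau \in \LL(\T)$. Consider two vertices with~$u < b \le \rho(u)$, and the path joining~$u$ to~$b$ in~$\T$. If its orientation changed at a vertex~$w$, it would use both the left and the right arc of~$w$. Then~$u$ would be in the left subtree of~$w$ and~$b$ in the right one, giving~$\rho(u) \le w < b$. The path is therefore directed, so that~$u$ appears before~$b$ in~$\tau$ if and only if the path meets~$b$ through an incoming arc. Consequently, $b$ blocks~$u$ if and only if the path meets~$b$ through its left or right arc. As~$u < b \le \rho(u)$, this happens if and only if~$b = \rho(u)$. Thus~$r_\tau(u) = \rho(u)$.

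Conversely, fix~$\tau \in \LL(\T)$ and suppose that~$r_\sigma = r_\tau$. Let~$u < v$ be the endpoints of an arc of~$\T$. If the left subtree of a vertex~$b \ne v$ contains~$u$, then it also contains~$v$, so that~$v < b$. Hence~$v \le \rho(u) = r_\tau(u)$. By~\eqref{eq:order}, the letters~$u$ and~$v$ appear in the same order in~$\sigma$ as in~$\tau$. Thus~$\sigma \in \LL(\T)$.
\end{proof}

\begin{remark}[Triangulations]
\label{rem:triangulations}
Although we do not need it, the blocking vector has a geometric meaning. N.~Reading~\cite{Rea} builds a triangulation from~$\tau$ by sweeping a polygon with paths from~$0$ to~$n+1$, each passing through the negative letters not yet read and the positive letters already read. Reading~$u$ sweeps a triangle with middle vertex~$u$. Its largest vertex is~$r_\tau(u)$, where~$\infty$ stands for~$n+1$.
\end{remark}

\section{Cambrian Hopf algebra}
\label{sec:algebra}

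In this section, we compute blocking vectors of restrictions and concatenations, and deduce the theorem of G.~Chatel and V.~Pilaud. We work over an arbitrary field.

\subsection{Restriction and concatenation}

For a signed word~$\tau$, we denote by~$\tau|_I$ its subword formed by the letters in~$I$. For a set~$X$ of as many integers as~$\tau$ has letters, we denote by~$\tau^X$ the word obtained by relabeling~$\tau$ increasingly with the elements of~$X$, each letter keeping its sign. The \defn{standardization} of a signed word with~$n$ letters is~$\std(\tau) = \tau^{[n]}$.

\begin{lemma}
\label{lem:formulas}
Blocking vectors commute with increasing relabelings. Moreover:
\begin{enumerate}[(i)]
\item for an interval~$I$ and a letter~$u$ of~$\sigma|_I$,
\[
r_{\sigma|_I}(u) = \begin{cases} r_\sigma(u) & \text{if } r_\sigma(u) \in I, \\ \infty & \text{otherwise;} \end{cases}
\]
\item for two signed words~$\alpha, \beta$ on disjoint sets of letters,
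\[
r_{\alpha\beta}(u) = \begin{cases}
\min \big( \{r_\alpha(u)\} \cup \{\text{negative letters } b > u \text{ of } \beta\} \big) & \text{if $u$ is in } \alpha, \\
\min \big( \{r_\beta(u)\} \cup \{\text{positive letters } b > u \text{ of } \alpha\} \big) & \text{if $u$ is in } \beta.
\end{cases}
\]
\end{enumerate}
In particular, $r_\sigma$ determines~$r_{\sigma|_I}$, and the pair~$(r_\alpha, r_\beta)$ determines~$r_{\alpha\beta}$.
\end{lemma}

\begin{proof}
Whether~$b > u$ blocks~$u$ depends only on the sign of~$b$ and on which of the two letters appears first. This gives the claim on relabelings. It also gives~(i), since the letters larger than~$u$ in~$I$ form an initial segment of all letters larger than~$u$. For~(ii), a letter of~$\beta$ blocks a smaller letter of~$\alpha$ exactly when it is negative, and a letter of~$\alpha$ blocks a smaller letter of~$\beta$ exactly when it is positive.
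\end{proof}

\subsection{Subalgebra of $\FQSym_\pm$}

The graded connected Hopf algebra~$\FQSym_\pm$~\cite{MR,NT} has a basis~$(\F_\tau)$ indexed by signed permutations. For~$\tau$ and~$\tau'$ of sizes~$n$ and~$n'$, its product and coproduct are
\[
\F_\tau \cdot \F_{\tau'} = \sum_{\substack{\sigma|_{[n]} = \tau \\ \std(\sigma|_{[n+1,n+n']}) = \tau'}} \F_\sigma
\qquad\text{and}\qquad
\Delta \F_\sigma = \sum_{\sigma = \alpha\beta} \F_{\std(\alpha)} \otimes \F_{\std(\beta)},
\]
where the first sum runs over signed permutations~$\sigma$ of~$[n+n']$. The space~$\Camb$ is spanned by the elements
\[
\PP_\T = \sum_{\tau \in \LL(\T)} \F_\tau,
\]
for all Cambrian trees~$\T$ of all sizes and signs. They have disjoint supports by Proposition~\ref{prop:fibers}, and thus form a basis of~$\Camb$.

\begin{theorem}[\cite{CP}]
\label{thm:main}
The space~$\Camb$ is a Hopf subalgebra of~$\FQSym_\pm$.
\end{theorem}

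\begin{proof}
By Proposition~\ref{prop:fibers}, an element of~$\FQSym_\pm$ lies in~$\Camb$ if and only if its coefficient on~$\F_\sigma$ depends only on~$r_\sigma$. Likewise, a tensor lies in~$\Camb \otimes \Camb$ if and only if its coefficient on~$\F_\tau \otimes \F_{\tau'}$ depends only on~$r_\tau$ and~$r_{\tau'}$.

\para{Product}
Let~$\T$ and~$\T'$ have sizes~$n$ and~$n'$, and let~$\sigma$ have size~$n+n'$. The coefficient of~$\F_\sigma$ in~$\PP_\T \cdot \PP_{\T'}$ is~$1$ if
\[
\sigma|_{[n]} \in \LL(\T) \qquad\text{and}\qquad \std(\sigma|_{[n+1,n+n']}) \in \LL(\T'),
\]
and~$0$ otherwise. These conditions depend only on the blocking vectors of the two restrictions, hence only on~$r_\sigma$ by Lemma~\ref{lem:formulas}\,(i).

\para{Coproduct}
Let~$\tau$ and~$\tau'$ have sizes~$n$ and~$n'$, and let~$\T$ have size~$n+n'$. The coefficient of~$\F_\tau \otimes \F_{\tau'}$ in~$\Delta \PP_\T$ is the number of decompositions~$[n+n'] = X \sqcup Y$ with~$|X| = n$ and
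\[
\tau^X \, {\tau'}^{\,Y} \in \LL(\T).
\]
For each~$(X,Y)$, this condition depends only on the blocking vector of the concatenation, hence only on~$r_\tau$ and~$r_{\tau'}$ by Lemma~\ref{lem:formulas}\,(ii).

\medskip
Finally, the empty tree gives the unit, so that~$\Camb$ is a graded connected subbialgebra. It is stable under the antipode~$S$ by induction on the degree, since~$S(x) = -x - \sum S(x') \, x''$ when~$x$ is homogeneous of positive degree with reduced coproduct~$\sum x' \otimes x''$.
\end{proof}

\begin{example}
Index the basis of~$\Camb$ by blocking vectors, with the signs as superscripts. The terms of a product are the blocking vectors which restrict to those of the two factors by Lemma~\ref{lem:formulas}\,(i). For instance, the product of two trees computed in~\cite{CP} reads
\[
\PP^{-+}_{(\infty,\infty)} \cdot \PP^{-++}_{(2,\infty,\infty)} = \PP^{-+-++}_{(3,3,4,\infty,\infty)} + \PP^{-+-++}_{(3,4,4,\infty,\infty)} + \PP^{-+-++}_{(4,4,4,\infty,\infty)}.
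\]
\end{example}

\subsection{Quotient of $\FQSym_\pm^*$}

Let~$(\G_\tau)$ be the basis dual to~$(\F_\tau)$. Transposing the inclusion of Theorem~\ref{thm:main} gives the following description of the graded dual.

\begin{corollary}
The Hopf algebra~$\Camb^*$ is the quotient of~$\FQSym_\pm^*$ by the span of the differences~$\G_\sigma - \G_\tau$ with~$r_\sigma = r_\tau$.
\end{corollary}

\section{Twin trees, tuples and Schr\"oder trees}
\label{sec:extensions}

The proof of Theorem~\ref{thm:main} uses two facts only. The supports of the basis elements are the fibers of a statistic, and this statistic is compatible with relabeling, restriction to intervals and concatenation in the sense of Lemma~\ref{lem:formulas}. We now provide such a statistic for each of the other algebras of~\cite{CP}.

\subsection{Twin Cambrian trees and Cambrian tuples}

Two Cambrian trees~$\T_\circ, \T_\bullet$ with the same signed vertices are \defn{twin} if the union of~$\T_\circ$ and of the reverse of~$\T_\bullet$ is acyclic. The sums of the linear extensions of these unions span a subspace~$\BaxCamb$ of~$\FQSym_\pm$.

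A \defn{Cambrian $\ell$-tuple} consists of~$\ell$ Cambrian trees on~$[n]$, with arbitrary signs, whose union is acyclic. The sums of the linear extensions of these unions span a subspace~$\Camb_\ell$ of the algebra~$\FQSym_{\pm^\ell}$, defined as~$\FQSym_\pm$ except that each letter carries~$\ell$ signs.

\begin{theorem}[\cite{CP}]
The spaces~$\BaxCamb$ and~$\Camb_\ell$ are Hopf subalgebras of~$\FQSym_\pm$ and~$\FQSym_{\pm^\ell}$ respectively.
\end{theorem}

\begin{proof}
The linear extensions of a union of directed graphs are their common linear extensions, and there is one exactly when the union is acyclic. By Proposition~\ref{prop:fibers}, the supports of the spanning elements are thus the fibers of
\[
\tau \mapsto \big( r_\tau, r_{\mirror{\tau}} \big)
\qquad\text{and}\qquad
\tau \mapsto \big( r_{\tau_{[1]}}, \dots, r_{\tau_{[\ell]}} \big)
\]
respectively, where~$\mirror{\tau}$ is~$\tau$ read backwards and~$\tau_{[k]}$ retains the $k$th sign of each letter. Lemma~\ref{lem:formulas} applies to each coordinate, since reversal commutes with restriction and relabeling, and~$\mirror{\alpha\beta} = \mirror{\beta}\,\mirror{\alpha}$.
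\end{proof}

\subsection{Schr\"oder-Cambrian trees}

We finally allow ties. The Hopf algebra~$\OrdPart_\pm$~\cite{Cha,CP} has a basis~$(\F_\lambda)$ indexed by the ordered partitions of~$[n]$ with signed letters. Its product and coproduct are given by the same formulas as in~$\FQSym_\pm$, where restriction discards empty parts and concatenation juxtaposes two lists of parts. The \defn{height} of a letter in~$\lambda$ is the index of its part.

A subset~$Z$ cuts~$[n]$ into~$|Z|+1$ possibly empty intervals, called its \defn{gaps}. A \defn{Schr\"oder-Cambrian tree} is a directed tree whose nodes form a partition of the signed set~$[n]$. Each node has one incoming arc for each gap of its negative letters and one outgoing arc for each gap of its positive letters, and the subtree attached by such an arc has all its letters in the corresponding gap. An ordered partition with the same signed letters is \defn{compatible} with the tree if the height is constant on each node and increases strictly along each arc. The space~$\SchrCamb$ is spanned by the sums of the~$\F_\lambda$ over the partitions compatible with a given tree. (These are the fibers of the insertion map of~\cite{CP}, as described there.)

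For~$u < b$, we now say that~$b$ \defn{blocks}~$u$ in~$\lambda$ if~$b$ is negative and at least as high as~$u$, or positive and at most as high as~$u$. The vector~$r_\lambda$ records for each~$u$ the smallest letter blocking~$u$ (or~$\infty$), with a \defn{mark} if this letter has the same height as~$u$. As in~\eqref{eq:order}, it determines how the heights of~$u$ and~$v$ compare whenever~$u < v \le r_\lambda(u)$.

\begin{proposition}
\label{prop:fibersSchroder}
The fibers of~$\lambda \mapsto r_\lambda$ are precisely the sets of ordered partitions compatible with a Schr\"oder-Cambrian tree.
\end{proposition}

\begin{proof}
We first show that any~$\lambda$ is compatible with some tree. By symmetry, assume that~$n \ge 2$ is at least as high as~$n-1$, and take by induction a tree compatible with~$\lambda|_{[n-1]}$. Start at the node of~$n-1$, and follow last outgoing arcs as long as the current node is lower than~$n$. If we reach a node of the same height as~$n$, we add~$n$ to it. Otherwise, we reach an arc that dangles or points higher than~$n$, and we subdivide it by the node~$\{n\}$. In both cases, we add a dangling arc for the empty gap after~$n$. For any other node~$W$, the letter~$n$ lies in the last incoming or last outgoing subtree of~$W$. This holds by construction if the walk leaves~$W$, and otherwise because~$n$ lies in the same subtree as~$n-1$. We thus obtain a Schr\"oder-Cambrian tree compatible with~$\lambda$.

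Fix now a tree~$\T$. For~$u < b$, say that~$b$ blocks~$u$ in~$\T$ if~$u$ lies in the node of~$b$, or in one of its incoming subtrees when~$b$ is negative, or in one of its outgoing subtrees when~$b$ is positive. Let~$\rho(u)$ be the smallest such~$b$ (or~$\infty$), marked if it lies in the node of~$u$.

Let~$\lambda$ be compatible with~$\T$, and consider two letters with~$u < b \le \rho(u)$. If the path between their nodes changed orientation at a node~$W$, then~$u$ and~$b$ would lie in two distinct incoming subtrees, or two distinct outgoing subtrees, of~$W$. Some letter~$w \in W$ with~$u < w < b$ would then block~$u$ in~$\T$, a contradiction. The path is thus directed, possibly of length zero. Hence~$b$ blocks~$u$ in~$\lambda$ if and only if it does in~$\T$, and they have the same height if and only if they share a node. This proves that~$r_\lambda = \rho$.

Conversely, fix a compatible~$\lambda$, for instance the list of nodes along a linear extension of~$\T$, and suppose that~$r_\mu = r_\lambda$. Let~$A$ and~$B$ be equal or adjacent nodes, and let~$u < v$ be consecutive elements of~$A \cup B$. A letter~$b$ with~$u < b < v$ belongs to another node, and a single subtree of that node contains both~$u$ and~$v$. This subtree is not contained in a gap of any set containing~$b$, so~$b$ does not block~$u$ in~$\T$. Hence~$v \le \rho(u)$, and the heights of~$u$ and~$v$ compare in~$\mu$ as they do in~$\lambda$. Taking~$A = B$ shows that the height in~$\mu$ is constant on nodes. Taking~$A \ne B$, with one of~$u, v$ in each, shows that it increases along arcs. Thus~$\mu$ is compatible with~$\T$.
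\end{proof}

\begin{theorem}[\cite{CP}]
The space~$\SchrCamb$ is a Hopf subalgebra of~$\OrdPart_\pm$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:formulas} holds for ordered partitions with the same proof. An entry inherited from~$r_\sigma$, $r_\alpha$ or~$r_\beta$ keeps its mark, while~$\infty$ and the letters coming from the other factor of a concatenation are unmarked. The proof of Theorem~\ref{thm:main} then applies, with Proposition~\ref{prop:fibersSchroder} in place of Proposition~\ref{prop:fibers}.
\end{proof}

\end{document}
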